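\documentclass[11pt,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Fast-Rate Cram\'er-type Moderate Deviation for Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
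Let $W$ be the normalized sum of $n$ independent copies of a random vector in $\R^d$ with mean
zero, identity covariance and a finite exponential moment, and let $Z$ be standard normal.
Fang, Liu and Shao bounded the relative error in approximating $\P(|Q^{1/2}W|>x)$ by
$\P(|Q^{1/2}Z|>x)$ for positive definite $Q$ of norm one and $0\le x\le\varepsilon n^{1/6}$,
with rate $1/n$ when $d\ge5$ and $n^{-d/(d+1)}$ when $d\le4$. We give a short proof of their
theorem, with slightly smaller powers of $x$. We average exponential tilts over a sphere. This
loses only one factor of $x$ in passing from absolute to relative error, so that Taylor's
formula can take the place of pointwise expansions of tilted densities. For $d\le4$ the proof is
self-contained. For $d\ge5$ it quotes, as the original does, the uniform bound of G\"otze and
Zaitsev.

\medskip
\noindent{\bf AMS 2020 subject classification:} 60F05, 60F10, 62E17

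\noindent{\bf Keywords and phrases:} Edgeworth expansion, ellipsoids, exponential tilting,
moderate deviations, spherical average.

\section{Introduction and Main Result}

Consider $W=n^{-1/2}\sum_{i=1}^nX_i$, where the $X_i$ are independent and identically
distributed (i.i.d.) in $\R^d$ with mean zero and covariance matrix $I_d$, and let
$Z\sim N(0,I_d)$. For $d=1$, the Berry--Esseen theorem compares the distribution functions of $W$
and $Z$ with an error of order $n^{-1/2}$. In higher dimensions, centered balls and ellipsoids
allow a faster rate when the fourth moment is finite. \citet{Es45} obtained $n^{-d/(d+1)}$. The
optimal rate $1/n$ was proved by \citet{BG97} for $d\ge9$ and by \citet{GZ14} for $d\ge5$. For
recent bounds on the absolute error in growing dimension, see \citet{NSSU26} and \citet{Zh26}.

Under an exponential moment condition one can also control the \emph{relative} error of tail
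probabilities. This goes back to \citet{Cr38} for $d=1$ and to \citet{vB67} for general $d$,
in both cases with rate $n^{-1/2}$ at a fixed threshold. \citet{FLS21} showed that the faster
rates of Esseen and of G\"otze and Zaitsev hold for the relative error as well. Theirs is the only
earlier proof of this result that we know. Our purpose is to give a simpler one, and it yields
the following statement. Put
\begin{equation}\label{exponents}
(\kappa,\gamma)=\Bigl(\frac{d-1}{2},\frac{d}{d+1}\Bigr)\quad\text{if } 1\le d\le4,
\qquad (\kappa,\gamma)=(3,1)\quad\text{if } d\ge5 .
\end{equation}

\begin{theorem}\label{thm}
With $W$ and $Z$ as above, assume that $\E e^{t_0|X_1|}\le c_0$, where $t_0,c_0\in(0,\infty)$ and
$|\cdot|$ is the Euclidean norm. There are $\varepsilon,C>0$, determined by $d$, $t_0$ and $c_0$,
such that
\begin{equation}\label{main}
\left|\frac{\P(|Q^{1/2}W|>x)}{\P(|Q^{1/2}Z|>x)}-1\right|
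\le C\left(\frac{1+x^{\kappa+1}}{\det(Q^{1/2})\,n^{\gamma}}+\frac{x^6}{n}\right)
\end{equation}
for all $0\le x\le\varepsilon n^{1/6}$ and all symmetric positive definite $Q$ with largest
eigenvalue $1$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \citet{FLS21} is \eqref{main} with the exponent $\kappa+1$ replaced by $3$ for
$d\le4$ and by $5$ for $d\ge5$. Here $\kappa+1\le5/2$ and $\kappa+1=4$, respectively, so
Theorem~\ref{thm} implies their theorem, including its dependence on $Q$.
\end{remark}

\begin{remark}
Apart from textbook facts, we quote one result, and only for $d\ge5$: the bound \eqref{GZ} of
\citet{GZ14} on the absolute error, which \citet{FLS21} also quote. An input of this kind has to
be either quoted or reproved, because for bounded $x$ the theorem itself asserts the rate $1/n$
for centered ellipsoids. No result proved by \citet{FLS21} is used.
\end{remark}

\begin{remark}
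The savings over \citet{FLS21} are the following. The explicit expansions in their
Lemmas 2.1--2.3 are replaced by Taylor's formula, where only the size of the coefficients
matters. The weighted tail integrals of their Lemma 2.4 do not arise. Their Lemma 2.5, proved by
an iteration over the distinct eigenvalues of $Q$, is replaced by Lemma~\ref{lem:gauss}, which
needs no case analysis of the spectrum. Their Lemma 3.2 for $d\le4$, obtained by indicating
changes to Chapter VII of \citet{Es45}, is replaced by a bound that may grow with the radius of
the ellipsoid and has a short direct proof.
\end{remark}

Section~\ref{s2} introduces the change of measure and treats one pair of opposite tilts.
Section~\ref{s3} averages over the sphere to obtain Theorem~\ref{thm}. The two lemmas used along
the way are proved in Section~\ref{s4}.

Unless we say otherwise, $c$ and $C$ are positive constants determined by $d,t_0,c_0$, whose
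values can change from line to line, and $O(u)$ is a number or vector of norm at most $Cu$.

\section{A Spherical Change of Measure}\label{s2}

The assumptions on $X_1$ are invariant under orthogonal maps, so we take $Q$ to be diagonal with
entries $1=q_1\ge\dots\ge q_d>0$. Write $D=Q^{1/2}$, and note that $|Dy|\le|y|$. In this section
$x\ge1$.

\paragraph{Proof Strategy.}
We keep the outline of \citet{FLS21}: mix exponential tilts so that the likelihood ratio depends
only on $|DW|$, apply a two-term Edgeworth approximation under each tilt, and remove the terms of
order $n^{-1/2}$ by symmetry. They mix over a truncated Gaussian law, and credit \citet{AS97} for
the motivation. (As we recall, Gaussian mixtures of tilts also appear in work on large deviations
in Hilbert space going back to \citealp{Os78}.)

With their mixture, an absolute error under the tilted laws is multiplied by $x^2$ when it is
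converted to a relative error. We mix over a sphere, which reduces this factor to $x$. The gain
is decisive for the length of the proof. A plain Taylor expansion leaves an absolute error
$O(x^5/n)$, and this can be multiplied by $x$, but not by $x^2$, without exceeding the term $x^6/n$
in \eqref{main}.

\bigskip

Let $U=(U_1,\dots,U_d)$ be uniform on the unit sphere of $\R^d$ (a random sign if $d=1$), and set
\[
m(r)=\E e^{xrU_1}=\E\cosh(xrU_1),\qquad r\ge0 .
\]
This function is continuous and increases to infinity. Hence there is a random variable $R\ge x$,
independent of $U$, with $\P(R\ge r)=m(x)/m(r)$ for $r\ge x$. Rotation invariance gives
$\E\cosh\ip{xDU}{y}=m(|Dy|)$, and therefore
\begin{equation}\label{mix}
m(x)\,1_{\{|Dy|>x\}}=\E\Bigl[\cosh\ip{xDU}{y}\,1_{\{x<|Dy|\le R\}}\Bigr],\qquad y\in\R^d .
\end{equation}
It thus suffices to compare $W$ and $Z$ on the functions inside this expectation.

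\begin{proposition}\label{prop}
There is $\varepsilon=\varepsilon(d,t_0,c_0)>0$ with the following property. If
$1\le x\le\varepsilon n^{1/6}$, $\theta\in\R^d$, $|\theta|\le x\le r$ and
$G(y)=\cosh\ip{\theta}{y}\,1_{\{x<|Dy|\le r\}}$, then
\begin{equation}\label{pair}
|\E G(W)-\E G(Z)|\le \frac{Cx^6}{n}\,\E G(Z)
+Ce^{|\theta|^2/2}\Bigl(\frac{x^5}{n}+\frac{r^\kappa}{n^\gamma\det D}\Bigr).
\end{equation}
\end{proposition}

The proof uses a bound on the absolute error for ellipsoids, proved in Section~\ref{s4}. Let
$\phi_\Sigma$ be the density of $N(0,\Sigma)$. For a centered random vector
$Y=(Y^1,\dots,Y^d)$ with nonsingular covariance $\Sigma$, the two-term Edgeworth density is
\begin{equation}\label{psi}
\psi_Y=\phi_\Sigma-\frac1{6\sqrt n}\sum_{j,k,l=1}^d\E(Y^jY^kY^l)\,\partial_{jkl}\phi_\Sigma .
\end{equation}

\begin{lemma}\label{lem:unif}
Let $S=n^{-1/2}\sum_{i=1}^nY_i$, where the $Y_i$ are independent copies of a centered vector $Y$
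with $\frac12I_d\le\Cov(Y)\le2I_d$ and $\E|Y|^4\le M$. For $b\in\R^d$ and $a\ge0$, let
$\cE_a=\{y:|D(y+b)|\le a\}$. Then
\[
\Bigl|\P(S\in\cE_a)-\int_{\cE_a}\psi_Y(y)\,dy\Bigr|
\le C(d,M)\,\frac{(1+a+|b|)^\kappa}{n^\gamma\det D}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop}]
For $|s|\le t_0/2$ let $K(s)=\log\E e^{\ip{s}{X_1}}$, and let $\P_s$ be the measure under which
$X_1,\dots,X_n$ are i.i.d.\ with law $e^{\ip{s}{y}-K(s)}\P(X_1\in dy)$. The mean, covariance and
third central moments of this law are $K'(s)$, $K''(s)$ and $\partial_{jkl}K(s)$. Since $K\ge0$ by
Jensen's inequality, its absolute moments of order at most five are bounded by $C$, and hence so
are the derivatives of $K$ of order at most five. As $K''(0)=I_d$, we can fix
$\varepsilon\le\min(1,t_0/2)$ such that $\frac12I_d\le K''(s)\le2I_d$ for $|s|\le\varepsilon$. Then
$x/\sqrt n\le\varepsilon$ and $x^3/\sqrt n\le1$.

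Let $A=\{y:x<|Dy|\le r\}$. For each of the two values $\tau=\pm n^{-1/2}$, put $s=\tau\theta$ and
$W_\tau=\tau\sum_{i=1}^nX_i=\pm W$. Because $A=-A$, the number $\E G(W)$ is the average of the two
values of
\begin{equation}\label{L}
L(\tau)=\E\bigl[e^{\ip{\theta}{W_\tau}}1_A(W_\tau)\bigr]=e^{nK(s)}\,\P_s(W_\tau\in A).
\end{equation}
We expand both factors to first order in $\tau$. The coefficients $\alpha$, $\mu$ and $\beta$ below
do not depend on the sign of $\tau$.

Since $n\tau^2=1$, Taylor's formula gives $nK(s)=|\theta|^2/2+\alpha\tau+O(x^4/n)$ with
$\alpha=O(x^3)$. Thus
\begin{equation}\label{first}
e^{nK(s)}=e^{|\theta|^2/2}\bigl(1+\alpha\tau+O(x^6/n)\bigr).
\end{equation}
In the same way, the mean of $W_\tau$ under $\P_s$ is
\begin{equation}\label{mean}
b=K'(\tau\theta)/\tau=\theta+\mu\tau+O(x^3/n),\qquad \mu=O(x^2),
\end{equation}
and in particular $|b|\le Cx$. Apply Lemma~\ref{lem:unif} under $\P_s$ to
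$Y_i=\operatorname{sgn}(\tau)(X_i-K'(s))$, for which $S+b=W_\tau$. Taking $a=r$ and $a=x$ and
subtracting, we obtain
\[
\P_s(W_\tau\in A)=F(b,s,\tau)+O(\Delta),\qquad \Delta=\frac{r^\kappa}{n^\gamma\det D},
\]
where
\[
F(b,s,\tau)=\int_A\Bigl(\phi_{K''(s)}-\frac\tau6\sum_{j,k,l}\partial_{jkl}K(s)\,
\partial_{jkl}\phi_{K''(s)}\Bigr)(y-b)\,dy .
\]

Regard $F$ as a function of free variables $b\in\R^d$, $|s|\le\varepsilon$ and $|\tau|\le1$. Each
derivative of the integrand of order at most two in these variables equals $\phi_{K''(s)}(y-b)$
times a polynomial in $y-b$ whose degree and coefficients are bounded by $C$. So the first and
second derivatives of $F$ are bounded by $C$, whatever the set $A$. By \eqref{mean}, our point
$(b,s,\tau)$ differs from $(\theta,0,0)$ by $\tau(\mu,\theta,1)+O(x^3/n)$, which is
$O(x^2/\sqrt n)$. Taylor's formula at $(\theta,0,0)$ now gives
\begin{equation}\label{second}
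\P_s(W_\tau\in A)=p+\beta\tau+O(x^4/n+\Delta),
\end{equation}
where $p=F(\theta,0,0)=\P(Z+\theta\in A)$ and
$\beta=\ip{\nabla F(\theta,0,0)}{(\mu,\theta,1)}=O(x^2)$.

Multiply \eqref{first} by \eqref{second}. Since $\alpha\tau+O(x^6/n)=O(x^3/\sqrt n)=O(1)$ and
$\beta\tau=O(x^2/\sqrt n)$,
\[
L(\tau)=e^{|\theta|^2/2}\Bigl[p+(\alpha p+\beta)\tau
+O\Bigl(\frac{x^6}{n}\,p+\frac{x^5}{n}+\Delta\Bigr)\Bigr].
\]
The term linear in $\tau$ cancels in the average over the two signs. Finally,
$e^{|\theta|^2/2}p=\E[e^{\ip{\theta}{Z}}1_A(Z)]=\E G(Z)$, and \eqref{pair} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{s3}

The next lemma, proved in Section~\ref{s4}, says that the spherical mixture loses only one factor
of $x$.

\begin{lemma}\label{lem:gauss}
For $x\ge1$, we have $\E e^{x^2|DU|^2/2}\le C(d)\,x\,m(x)\,\P(|DZ|>x)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm}]
If $x\le1$, apply Lemma~\ref{lem:unif} with $Y_i=X_i$, $b=0$ and $a=x$. The second term of
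\eqref{psi} is odd, so its integral over $\cE_x$ vanishes. Since $\P(|DZ|>x)\ge\P(|Z_1|>1)$, this
gives \eqref{main}.

Let $1\le x\le\varepsilon n^{1/6}$. By Jensen's inequality, $m(tx)\ge m(x)^t$ for $t\ge1$. Also
$m(x)\ge1+\E U_1^2/2=1+1/(2d)$. Hence $\P(R\ge tx)\le(1+1/(2d))^{1-t}$, and so
$\E R^\kappa\le Cx^\kappa$.

Take $\theta=xDU$ and $r=R$ in \eqref{pair}, and integrate over the independent variables $U$ and
$R$. By \eqref{mix} and Fubini's theorem,
\begin{align*}
&m(x)\,\bigl|\P(|DW|>x)-\P(|DZ|>x)\bigr|\\
&\qquad\le\frac{Cx^6}{n}\,m(x)\,\P(|DZ|>x)
+C\Bigl(\frac{x^5}{n}+\frac{x^\kappa}{n^\gamma\det D}\Bigr)\E e^{x^2|DU|^2/2}.
\end{align*}
Dividing by $m(x)\P(|DZ|>x)$ and using Lemma~\ref{lem:gauss} gives \eqref{main}.
\end{proof}

\section{Proofs of Lemmas}\label{s4}

\begin{proof}[Proof of Lemma~\ref{lem:unif}]
Here the constants depend on $d$ and $M$ only. Write $\Sigma=\Cov(Y)$ and
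$\widehat h(t)=\int e^{i\ip{t}{y}}h(y)\,dy$, with the same notation for measures. Then
\begin{equation}\label{psihat}
\widehat{\psi_Y}(t)=e^{-\ip{\Sigma t}{t}/2}\Bigl(1+\frac{\E(i\ip{t}{Y})^3}{6\sqrt n}\Bigr).
\end{equation}

\smallskip\noindent\emph{The case $d\ge5$.}
Corollary 2.3 of \citet{GZ14}, for the Euclidean quadratic form, states the following. Let $d\ge5$,
and let $V_1,\dots,V_n$ be independent copies of a centered vector $V$ in $\R^d$ with nonsingular
covariance $\Gamma$. Put $\sigma^2=\tr\Gamma$. For every closed ball $B$ with center
$z$,\footnote{The correction in \eqref{psi} has the usual sign, which agrees with its Fourier form
in \citet{GZ14}. Its density form is printed there with the opposite sign. Sections~\ref{s2}
and~\ref{s3} work equally with either sign.}
\begin{equation}\label{GZ}
\Bigl|\P\Bigl(\frac1{\sqrt n}\sum_{i=1}^nV_i\in B\Bigr)-\int_B\psi_V(y)\,dy\Bigr|
\le\frac{C(d)\,\sigma^d}{n\sqrt{\det\Gamma}}\Bigl(1+\frac{|z|^3}{\sigma^3}\Bigr)
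\E|\Gamma^{-1/2}V|^4 .
\end{equation}
Take $V=DY$, $z=-Db$ and radius $a$. By \eqref{psihat}, the measure $\psi_V\,dy$ is the image of
$\psi_Y\,dy$ under $D$. Moreover $\frac12\le\sigma^2\le2d$, $\sqrt{\det\Gamma}\ge2^{-d/2}\det D$,
$|z|\le|b|$ and $|\Gamma^{-1/2}V|^2=\ip{\Sigma^{-1}Y}{Y}\le2|Y|^2$. This gives the claim.

\smallskip\noindent\emph{The case $d\le4$.}
As in \citet{Es45}, we smooth the indicator of the ellipsoid and use the decay of its Fourier
transform. Large frequencies are handled by a positive definiteness argument commonly attributed
to Wiener. Let $\nu(dy)=\P(S\in dy)-\psi_Y(y)\,dy$ and $\delta=n^{-d/(d+1)}$, and recall that
$d=2\kappa+1$.

\emph{Step 1: two bounds on $\widehat\nu$.}
Let $f$ be the characteristic function of $Y$. By Taylor's formula for $\log f$, there is
$\rho=\rho(d,M)\in(0,1]$ such that, for $|u|\le2\rho$,
\[
f(u)=e^{-\ip{\Sigma u}{u}/2+w(u)},\qquad
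w(u)=\tfrac16\E(i\ip{u}{Y})^3+O(|u|^4),\qquad |w(u)|\le|u|^2/8 .
\]
Put $T=\rho\sqrt n$. From \eqref{psihat} and the inequality
$|e^\zeta-1-\zeta|\le|\zeta|^2e^{|\zeta|}$ with $\zeta=nw(t/\sqrt n)$,
\begin{equation}\label{low}
|\widehat\nu(t)|\le Cn^{-1}(|t|^4+|t|^6)e^{-|t|^2/8},\qquad |t|\le T .
\end{equation}

Next, $g(t)=|f(t/\sqrt n)|^{2\lfloor n/2\rfloor}$ is the characteristic function of a symmetrized
sum $S'$. We have $g(t)\ge|f(t/\sqrt n)|^n$ for all $t$, and $g(t)\le Ce^{-|t|^2/8}$ for
$|t|\le2T$. Let $\chi$ be the indicator of $\{|t|\le T\}$ and $\Lambda=T^{-d}\chi*\chi$. Then
$c\chi\le\Lambda\le C1_{\{|t|\le2T\}}$ and $\widehat\Lambda=T^{-d}\widehat\chi^{\,2}\ge0$. So for
every $z\in\R^d$,
\[
c\int_{|t-z|\le T}g(t)\,dt\le\int g(t)\Lambda(t-z)\,dt
=\E\bigl[e^{i\ip{z}{S'}}\widehat\Lambda(S')\bigr]
\le\E\widehat\Lambda(S')=\int g(t)\Lambda(t)\,dt\le C .
\]
Since also $\int|\widehat{\psi_Y}|\le C$, we conclude that
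\begin{equation}\label{high}
\int_{|t-z|\le T}|\widehat\nu(t)|\,dt\le C,\qquad z\in\R^d .
\end{equation}

\emph{Step 2: smoothed ellipsoids.}
Let $\xi$ have a fixed $C^\infty$ density supported in the unit ball, and put
$h_r(y)=\P(y+\delta\xi\in\cE_r)$. For $r<0$ we set $\cE_r=\emptyset$, so that $h_r=0$. Let $r\ge0$.
The indicator of the centered ball of radius $r$ has Fourier transform
$(2\pi r/|t|)^{d/2}J_{d/2}(r|t|)$. By the Bessel function bound $|J_{d/2}(u)|\le Cu^{-1/2}$, its
modulus is at most $Cr^\kappa|t|^{-\kappa-1}$. A change of variables, the inequality
$|D^{-1}t|\ge|t|$ and the smoothness of the density of $\xi$ then give
\[
|\widehat{h_r}(t)|\le\frac{Cr^\kappa}{\det D}\,|t|^{-\kappa-1}(1+\delta|t|)^{-d}.
\]
By Fourier inversion, $|\int h_r\,d\nu|\le\int|\widehat{h_r}|\,|\widehat\nu|$. On $\{|t|\le T\}$ we
use \eqref{low}. For $j\ge1$, we cover $\{jT<|t|\le(j+1)T\}$ by $Cj^{d-1}=Cj^{2\kappa}$ balls of
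radius $T$ and use \eqref{high}. The result is
\[
\Bigl|\int h_r\,d\nu\Bigr|\le\frac{Cr^\kappa}{\det D}
\Bigl(\frac1n+T^{-\kappa-1}\sum_{j\ge1}j^{\kappa-1}(1+\delta Tj)^{-d}\Bigr).
\]
The sum is at most $C(\delta T)^{-\kappa}$. For $d\ge2$ this follows by splitting it at
$j=1/(\delta T)\ge1$, because $0<\kappa<d$. For $d=1$ it holds because $\delta T=\rho$ is a
constant. Now $T^{-\kappa-1}(\delta T)^{-\kappa}=T^{-d}\delta^{-\kappa}=\rho^{-d}\delta$ and
$1/n\le\delta$, so
\begin{equation}\label{smooth}
\Bigl|\int h_r\,d\nu\Bigr|\le\frac{Cr^\kappa\delta}{\det D}.
\end{equation}

\emph{Step 3: removing the smoothing.}
Since $|D\xi|\le1$, we have $h_{a-\delta}\le1_{\cE_a}\le h_{a+\delta}$, and these three functions
agree outside $N=\cE_{a+2\delta}\setminus\cE_{a-2\delta}$. Therefore
\begin{equation}\label{sandwich}
|\nu(\cE_a)|\le\max_{\pm}\Bigl|\int h_{a\pm\delta}\,d\nu\Bigr|+\int_N|\psi_Y(y)|\,dy .
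\end{equation}
As $|\psi_Y(y)|\le Ce^{-|y|^2/8}\le Ce^{-|Dy|^2/8}$, the substitution $z=D(y+b)$ gives
\[
\int_N|\psi_Y(y)|\,dy\le\frac{C}{\det D}\int_{||z|-a|\le2\delta}e^{-|z-Db|^2/8}\,dz
\le\frac{C\delta}{\det D}.
\]
For the last inequality, sum over the unit cubes of a grid, each of which meets the spherical
shell in volume at most $C\delta$. With \eqref{smooth} and \eqref{sandwich}, this shows that
$|\nu(\cE_a)|\le C(1+a)^\kappa\delta/\det D$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Here the constants depend on $d$ only. For $0\le u\le x$,
\begin{equation}\label{mills}
\P(|Z_1|>u)\ge\P(u<Z_1<u+1/x)\ge cx^{-1}e^{-u^2/2}.
\end{equation}
If $d=1$, then $m(x)=\cosh(x^2)$, and the lemma follows from \eqref{mills} with $u=x$.

Let $d\ge2$. For $v=(v_2,\dots,v_d)\in\R^{d-1}$, put
\[
H(v)=\sum_{j=2}^d(1-q_j)v_j^2\ge0,\qquad \cI=\int_{|v|<1}e^{-x^2H(v)/2}\,dv .
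\]
The vector $U'=(U_2,\dots,U_d)$ has density proportional to $(1-|v|^2)^{-1/2}$ on $\{|v|<1\}$, and
$|DU|^2=1-H(U')$. This density is radial and increases with $|v|$, while $e^{-x^2H(v)/2}$ is
nonincreasing along each ray from the origin. Chebyshev's integral inequality on each ray, with
respect to $t^{d-2}dt$ on $(0,1)$, gives
\begin{equation}\label{g1}
\E e^{x^2|DU|^2/2}=e^{x^2/2}\,\E e^{-x^2H(U')/2}\le Ce^{x^2/2}\,\cI .
\end{equation}
The event $\{U_1>0,\ |U'|\le1/x\}$ has probability at least $cx^{1-d}$, and on it
$U_1\ge U_1^2\ge1-x^{-2}$. Hence
\begin{equation}\label{g2}
m(x)=\E e^{x^2U_1}\ge cx^{1-d}e^{x^2}.
\end{equation}
Finally, given $(Z_2,\dots,Z_d)=xv$ with $|v|<1$, the event $\{|DZ|>x\}$ is $\{|Z_1|>u\}$, where
$u=x(1-\sum_{j\ge2}q_jv_j^2)^{1/2}\in[0,x]$. Since $u^2+x^2|v|^2=x^2+x^2H(v)$, integrating
\eqref{mills} over these $v$ yields
\begin{equation}\label{g3}
\P(|DZ|>x)\ge cx^{d-2}e^{-x^2/2}\,\cI .
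\end{equation}
By \eqref{g2} and \eqref{g3}, $x\,m(x)\,\P(|DZ|>x)\ge ce^{x^2/2}\,\cI$. Comparison with \eqref{g1}
proves the lemma.
\end{proof}

\end{document}
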